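\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\PP{\mathbb P}
\def\OO{{\cal O}}
\def\CC{{\cal C}}
\def\RR{{\cal R}}
\def\LL{{\cal L}}
\def\D{{\cal D}}
\def\mm{{\mathfrak m}}
\def\w{\widetilde}
\def\eps{\varepsilon}
\def\Spec{\mathrm{Spec}\,}
\def\Pic{\mathrm{Pic}\,}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}[1][Proof]
{\noindent{\bf #1\/}.}{{ $\Box$}\smallskip\par}

\title{Rational surface singularities as quotients of complete
intersections in arbitrary characteristic\footnote{Math. Subject
Class. 14J17, 14B05, 14M10. Keywords: rational surface
singularities, universal abelian covers, Cox rings, Poincar\'e
series.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

In \cite{CDG}, Campillo, Delgado and Gusein-Zade found that the
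equivariant Poincar\'e series of the universal abelian cover of a
complex rational surface singularity is a finite product of
binomials, like the Hilbert series of a complete intersection. By a
theorem of Okuma \cite{Ok}, conjectured by Neumann and Wahl, this
cover is indeed a complete intersection. Here we prove both facts
for \emph{every} two-dimensional complete local ring with a rational
singularity: the characteristic may be zero, positive or mixed, and
the residue field is arbitrary. They have a common source, namely
that the Cox ring of a resolution is a complete intersection with
explicit equations. For an algebraically closed residue field we
also prove the End Curve Theorem and its converse in all
characteristics. This describes by equations all rational
singularities with a given resolution graph.

Over $\C$, singularities of splice type were constructed in
\cite{NW1}. The End Curve Theorem was proved in \cite{NW2} and again
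in \cite{Ok2, Br}, and the product formula was extended to their
quotients in \cite{Ne}. Braun \cite{Br} showed that the divisorial
filtration of such a quotient is generated by monomials;
Lemma~\ref{order} below is a counterpart of this result. Cox rings of
minimal resolutions of complex quotient singularities were computed
in \cite{FGL, DB}. Over fields which are not algebraically closed,
Poincar\'e series of plane valuations were studied in
\cite{Mo, real1, real2}. In positive characteristic the cover may be
non-reduced (an example is given at the end), so it cannot be treated
as an isolated singularity, as it is in \cite{NW1, NW2}. The Cox ring
is always a domain, and we work with it instead.

Let $\OO$ be a complete normal local domain of dimension two with
maximal ideal $\mm$ and residue field $k$. By Cohen's theorem there
is a homomorphism $A\to\OO$ inducing an isomorphism of residue
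fields, where $A$ is either a field or a Cohen ring (a complete
discrete valuation ring whose maximal ideal is generated by a prime
number $p$). We fix one, and lift coefficients from $k$ to $A$
without comment. Let $\pi:X\to S=\Spec\OO$ be a resolution, not an
isomorphism, whose exceptional divisor $\D$ has normal crossings and
regular components $E_\sigma$, $\sigma\in\Gamma$. Put
$k_\sigma=H^0(\OO_{E_\sigma})$. The fibres of $\pi$ have dimension at
most one, so $H^1$ is right exact on coherent sheaves.

Assume for the present that $\OO$ is rational, i.e.\
$H^1(\OO_X)=0$. We use two results of Lipman
\cite[\S\S12, 14]{Li}: the restriction
$\Pic X\to\prod_\sigma\Pic E_\sigma$ is an isomorphism, and a line
bundle of non-negative degree on every $E_\sigma$ is generated by
global sections.

\begin{lemma}\label{root}
The dual graph $\Gamma$ is a tree. It has a vertex $0$ with $k_0=k$
and with the following property. If $\sigma\ne0$ and $\rho(\sigma)$
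is the neighbour of $\sigma$ on the path to $0$, then the point
$Q_\sigma=E_\sigma\cap E_{\rho(\sigma)}$ has residue field
$k_\sigma$.
\end{lemma}

\begin{proof}
For any union $\D'$ of components, $H^1(\OO_{\D'})=0$. Hence the map
$\bigoplus k_\sigma\to\bigoplus k(Q)$, with the sums taken over the
components and the double points of $\D'$, is onto. Its kernel
$H^0(\OO_{\D'})$ is not zero. For the components of a cycle the
target would have at least the dimension of the source. So $\Gamma$
is a tree.

Choose $0$ with $[k_0:k]$ minimal. Let $\D'$ be the chain from $E_0$
to $E_{\rho(\sigma)}$, and assume inductively that
$H^0(\OO_{\D'})=k_0$. The vanishing of
$H^1(\OO_{\D'\cup E_\sigma})$ gives $k(Q_\sigma)=k_0+k_\sigma$. Two
proper subfields have at most half the degree each and share $k$, so
their sum is not the whole field. By the choice of $0$ we get
$k(Q_\sigma)=k_\sigma$, and then $H^0(\OO_{\D'\cup E_\sigma})=k_0$.

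It follows that $[k_0:k]$ divides every $[k_\sigma:k]$, and hence the
Euler characteristic (counted by lengths over $\OO$) of every
coherent sheaf supported on $\D$. But $\mm\OO_X$ is generated by
global sections, so $H^1(\mm\OO_X)=0$ and
$\chi(\OO_X/\mm\OO_X)=1$. Thus $k_0=k$.
\end{proof}

If $\D'$ is the chain joining $E_0$ to some component, then
$H^0(\OO_{\D'})=k$ and so $H^1(\OO_X(-\D'))=0$. Therefore, for every
line bundle $\LL$ generated by global sections,
\begin{equation}\label{onto}
H^0(X,\LL)\to H^0(\D',\LL)\quad\mbox{is onto}.
\end{equation}

All components have arithmetic genus zero. By Lemma~\ref{root},
$E_\sigma\cong\PP^1_{k_\sigma}$ for $\sigma\neq0$. The curve $E_0$ is
either $\PP^1_k$ or a plane conic $\{q=0\}$ without rational points;
put $\eps=1$ or $\eps=2$ accordingly. Each group $\Pic E_\sigma$ is
infinite cyclic, and we measure degrees on $E_\sigma$ in multiples of
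its ample generator. Thus $\Pic X=\Z^\Gamma$, with the standard basis
$e_\sigma$. For $\sigma\ne0$, let $n_\sigma$ be the degree, in this
sense, of the point $Q_\sigma$ on $E_{\rho(\sigma)}$. Let
$\Gamma_\sigma$ be the set of vertices whose path to $0$ contains
$\sigma$.

Choose line bundles $\LL_\sigma$ of classes $e_\sigma$, and put
$\LL^\lambda=\bigotimes\LL_\sigma^{\lambda_\sigma}$. The Cox ring of
$X$ is the graded domain
$$
\CC=\bigoplus_{\lambda\in\Z^\Gamma}\CC_\lambda\,,\qquad
\CC_\lambda=H^0(X,\LL^\lambda)\,.
$$
Let $s_\sigma\in\CC$ be a section with divisor $E_\sigma$. Using
(\ref{onto}), choose for each $\sigma\ne0$ a section $z_\sigma$ of
$\LL_\sigma$ without zeros on $E_0$, and choose sections
$y_1,\ldots,y_{\eps+1}$ of $\LL_0$ which restrict to the homogeneous
coordinates of the line or the conic $E_0$.

We use the same letters for variables of the same degrees. Let
$\RR=\bigoplus\RR_\lambda$, where $\RR_\lambda$ consists of all
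formal series over $A$ in the monomials of degree $\lambda$. The
intersection matrix is negative definite and $\Gamma$ is connected,
so $e_\sigma=-\sum_\delta m_{\sigma\delta}[E_\delta]$ in $\Q^\Gamma$
with all $m_{\sigma\delta}>0$. Write
$\lambda=\sum_\delta\lambda^\delta[E_\delta]$. If a monomial of
degree $\lambda$ has $b_\sigma$ factors of degree $e_\sigma$ among
the variables $y,z$, then its exponent of $s_\delta$ equals
\begin{equation}\label{exp}
\lambda^\delta+\sum_\sigma b_\sigma m_{\sigma\delta}\,.
\end{equation}
Hence in each degree only finitely many monomials are not divisible
by a given power of $s_\delta$, and $\RR/(s_\delta)$ is a polynomial
ring over $A$. Moreover, a non-constant monomial of degree zero is
divisible by every $s_\delta$. By Chevalley's theorem, the filtration
of the finite $\OO$-module $\CC_\lambda$ by the order along $E_0$
defines its $\mm$-adic topology. So the series converge, and we have
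a homomorphism $\RR\to\CC$.

\begin{theorem}\label{main}
Let $\OO$ be rational. The homomorphism $\RR\to\CC$ is onto, and its
kernel is generated by a regular sequence of homogeneous elements of
the form
\begin{equation}\label{eqs}
\begin{array}{ll}
M_\sigma-c_\sigma z_{\rho(\sigma)}^{n_\sigma}-s_0G_\sigma
& \mbox{for }\sigma\ne0\mbox{ with }\rho(\sigma)\ne0,\\[1mm]
M_\sigma-\varphi_\sigma(y)-s_0G_\sigma
& \mbox{for }\sigma\ne0\mbox{ with }\rho(\sigma)=0,\\[1mm]
q(y)-s_0G_0 & \mbox{if }\eps=2,\\[1mm]
p-s_0G_* & \mbox{if $A$ is not a field}.
\end{array}
\end{equation}
Here $M_\sigma$ is a monomial in the variables $s_\tau,z_\tau$ with
$\tau\in\Gamma_\sigma$, $c_\sigma$ is a unit of $A$,
$\varphi_\sigma$ is a form defining the point $Q_\sigma$ on $E_0$,
and $G_\sigma,G_0,G_*\in\RR$.
\end{theorem}

Let $H$ be the quotient of $\Z^\Gamma$ by the classes $[E_\sigma]$.
It is finite, and it is the divisor class group of $\OO$. The ring
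$\w\OO=\CC/(s_\sigma-1:\sigma\in\Gamma)$ is graded by $H$. Its
components are the rank one reflexive modules
$H^0(X\setminus\D,\LL^\lambda)$, one for each class. Thus the finite
diagonalizable group scheme $G=\Spec\Z[H]$ acts on
$\w S=\Spec\w\OO$ with quotient $S$, and $\w S$ is a $G$-torsor over
$S\setminus\{\mm\}$. For $k=\C$ this is the (completed) universal
abelian cover, and we keep this name in general.

\begin{corollary}\label{cover}
The universal abelian cover $\w S$ is the complete intersection
defined in $\Spec A[[y,z]]$ by the elements (\ref{eqs}) with all
$s_\sigma=1$. Thus every rational surface singularity is the quotient
of a complete intersection by a finite diagonalizable group scheme
acting freely outside the closed point.
\end{corollary}

For $I\subset\Gamma$ put $s_I=\prod_{\sigma\in I}s_\sigma$, and let
$\ell$ denote the length over $\OO$. The Poincar\'e series is
$$
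P(u)=\sum_{\lambda\in\Z^\Gamma}\ \sum_{I\subset\Gamma}
(-1)^{|I|+1}\,\ell\bigl((\CC/s_I\CC)_\lambda\bigr)\,u^\lambda\,,
\qquad u^\lambda=\prod_\sigma u_\sigma^{\lambda_\sigma}\,.
$$
The modules $\CC_\lambda$ are the terms of the multi-index divisorial
filtration of $\w\OO$. For $k=\C$, the equivariant series of
\cite{CDG} is obtained from $P$, up to a rescaling of the valuations,
by the substitution
$u_\sigma=\alpha_\sigma\prod_\delta t_\delta^{m_{\sigma\delta}}$.
Here $\alpha_\sigma$ is the character of $G$ given by $e_\sigma$, and
$t_\delta=1$ for the valuations which are not used.

\begin{corollary}\label{series}
For every rational surface singularity
$$
P(u)=\frac{1-u_0^{\eps}}{(1-u_0)^3}\ \prod_{\sigma\ne0}
\frac{1-u_{\rho(\sigma)}^{n_\sigma}}{1-u_\sigma}\;.
$$
\end{corollary}

If $k$ is algebraically closed, then $\eps=n_\sigma=1$ and this
becomes
\begin{equation}\label{product}
P(u)=\prod_{\sigma\in\Gamma}(1-u_\sigma)^{\nu_\sigma-2}\,,
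\end{equation}
where $\nu_\sigma$ is the valency of $\sigma$ in $\Gamma$.

\smallskip
\begin{proof}[Proof of Theorem \ref{main}]
We describe the ring $\CC/(s_0)$ and lift the description to $\CC$.
The next two lemmas do not use rationality and will be needed again.
Let $N$ be the number of variables of $\RR$.

\begin{lemma}\label{lift}
Suppose that $\RR\to\CC/(s_0)$ is onto. Then $\RR\to\CC$ is onto.
Let $F_1,\ldots,F_c$, where $c=N-|\Gamma|-2+\dim A$, be homogeneous
elements of its kernel which, together with $s_0$, generate the
kernel of $\RR\to\CC/(s_0)$. Then they form a regular sequence, and
$\CC=\RR/(F_1,\ldots,F_c)$.
\end{lemma}

\begin{proof}
Both rings are complete in each degree with respect to the powers of
$s_0$, so surjectivity follows by successive approximation. A
homogeneous element of the kernel of $\RR\to\CC$ can be written as
$\sum h_jF_j+s_0g$. Since $\CC$ is a domain, $g$ is again in the
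kernel. Iterating, we see that the $F_j$ generate the kernel.

The ring $\CC/(s_0)$ embeds into
$\bigoplus_\lambda H^0(E_0,\LL^\lambda)$, a domain of transcendence
degree $|\Gamma|+1$ over $k$. So the $F_j$ generate an ideal of
height at least $c$ in the polynomial ring $\RR/(s_0)$, and their
Koszul complex over it is acyclic. By successive approximation their
Koszul complex over $\RR$ is acyclic too.
\end{proof}

Let $\w\Gamma$ be a tree obtained from $\Gamma$ by attaching
additional ends, called arrows. To each vertex $v$ of $\w\Gamma$ we
assign a variable $x_v$. For $\sigma\in\Gamma$ it is $s_\sigma$, and
for an arrow at $\sigma$ it is a variable of degree $e_\sigma$. With
$0$ as the root, a vertex $v\ne0$ is a \emph{child} of $\rho(v)$. Let
$T_v$ be the subtree of $v$ and its descendants, and put $n_v=1$ for
arrows. Following \cite{NW1, Ok}, call a monomial $M_v$ in the
variables of $T_v$ \emph{admissible} if it has degree
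$n_ve_{\rho(v)}$. This means that its exponent of $x_v$ is $1$ and
that it has degree zero on all components belonging to $T_v$. The
following lemma is a form of Delorme's gluing of semigroups
\cite{De}.

\begin{lemma}\label{glue}
Suppose that each $\sigma\in\Gamma\setminus\{0\}$ has a distinguished
child $\sigma^+$ with $n_{\sigma^+}=1$. Suppose that admissible
monomials are given for the children of $0$ and for the children of
every vertex with more than one child. Let $J\subset k[x_v:v\ne0]$ be
the ideal generated by binomials
$$
M_v-c_vM_{\sigma^+}^{n_v}\qquad
(\sigma=\rho(v)\ne0,\ \ v\ne\sigma^+,\ \ c_v\in k^*)\,.
$$
Then for each $\lambda$ there is a monomial $m_\lambda$ such that
every monomial which has degree $\lambda_\sigma$ on $E_\sigma$ for
all $\sigma\ne0$ is proportional modulo $J$ to a product
$m_\lambda\prod_{\rho(v)=0}M_v^{j_v}$ with $j_v\ge0$.
\end{lemma}

\begin{proof}
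Proportionality is meant with a non-zero factor. Fix $v\ne0$ and
consider the monomials in the variables of $T_v$ with prescribed
degrees on the components belonging to $T_v$. We claim that two of
them with the same exponent of $x_v$ are proportional. If $M_v$ is
given, the claim implies that each of them is proportional to some
$m_v^0M_v^j$, where $m^0_v$ is one with the least exponent of $x_v$.
Applied to the children of $0$, this proves the lemma.

The claim is obvious for arrows. Let $\sigma\in\Gamma\setminus\{0\}$,
and assume the claim for its children $v$. Write the two monomials as
$s_\sigma^a\prod m_v$ and $s_\sigma^a\prod m'_v$, with $m_v$ and
$m'_v$ in the variables of $T_v$. Then $m_v$ and $m'_v$ have the same
degrees on the components belonging to $T_v$. If $\sigma$ has only
one child $v$, the degree on $E_\sigma$ shows that their exponents of
$x_v$ agree, and we are done. Otherwise the claim for the children
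and the binomials at $\sigma$ show that each of the two monomials is
proportional to some $s_\sigma^a\,M_{\sigma^+}^j\prod m_v^0$. The
exponent $j$ is determined by the degree on $E_\sigma$.
\end{proof}

We return to the rational case. Attach one arrow $\sigma^+$, with the
variable $z_\sigma$, to each $\sigma\ne0$, and put
$M_{\sigma^+}=z_\sigma$.

\begin{lemma}\label{admissible}
For each $\sigma\in\Gamma\setminus\{0\}$ there is an admissible
monomial $M_\sigma$.
\end{lemma}

\begin{proof}
Put $\rho=\rho(\sigma)$, and take a section of $\LL_\rho^{n_\sigma}$
on $E_\rho$ with divisor $Q_\sigma$. Suppose that $\rho\ne0$. On the
other components of the chain from $E_0$ to $E_\rho$ the section
$z_\rho$ has no zeros, since it has degree zero there and does not
vanish on $E_0$. As $k(Q_\rho)=k_\rho$, we can scale our section so
that it agrees with $z_\rho^{n_\sigma}$ at $Q_\rho$, and it then
extends to the chain. So in all cases (\ref{onto}) gives a section
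$f$ on $X$ whose restriction to $E_\rho$ has divisor $Q_\sigma$.

Write $f=f'\prod s_\tau^{l_\tau}$, where $f'$ does not vanish
identically on any component. The degrees $a_\tau$ of $f'$ on the
$E_\tau$ are non-negative, and $l_\rho=0$. The section $f$ has degree
zero on $E_\sigma$ and vanishes at $Q_\sigma$, so $l_\sigma\ge1$.
Its zero on $E_\rho$ is simple, so $l_\sigma=1$. Thus
$M_\sigma=\prod_{\tau\in\Gamma_\sigma}s_\tau^{l_\tau}z_\tau^{a_\tau}$
is admissible.
\end{proof}

Write any non-zero homogeneous element of $\CC$ in the same way as
$f'\prod s_\tau^{l_\tau}$, with $f'$ of degrees $a_\tau\ge0$. The
restriction of $f'/\prod_{\tau\ne0}z_\tau^{a_\tau}$ to $E_0$ is a
regular section of $\LL_0^{a_0}$, hence a form in $y$. So
$\RR\to\CC/(s_0)$ is onto, and by Lemma~\ref{lift} so is
$\RR\to\CC$.

If $\rho(\sigma)\ne0$, then $M_\sigma$ and
$z_{\rho(\sigma)}^{n_\sigma}$ have the same degree and no zeros on
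$E_0$. Their ratio on $E_0$ is therefore a constant
$c_\sigma\in k^*$. If $\rho(\sigma)=0$, then $M_\sigma$ restricts to
a form $\varphi_\sigma(y)$ with divisor $Q_\sigma$. The elements
$q(y)$ and $p$ vanish on $E_0$. Since $\RR\to\CC$ is onto, we obtain
relations of the form (\ref{eqs}). Their number is
$|\Gamma|+\eps-2+\dim A$, which is the number $c$ of
Lemma~\ref{lift}.

By Lemma~\ref{glue}, modulo $s_0$ and these relations every element
of $\RR_\lambda$ has the form $m_\lambda\psi(y)$, where $\psi$ is a
form over $k$. The monomial $m_\lambda$ does not vanish identically
on $E_0$. So if the element vanishes on $E_0$, then $\psi$ is zero
(for $\eps=1$) or a multiple of $q$ (for $\eps=2$). Thus $s_0$ and
the relations generate the kernel of $\RR\to\CC/(s_0)$, and
Lemma~\ref{lift} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cover} and \ref{series}]
If all $\lambda^\delta\ge0$, then by (\ref{exp}) every monomial in
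$y,z$ with the same class in $H$ as $\lambda$ is completed in exactly
one way by powers of the $s_\delta$ to a monomial of degree
$\lambda$. Hence $\RR/(s_\sigma-1:\sigma\in\Gamma)=A[[y,z]]$. This
regular ring has dimension $c+2$. Its quotient $\w\OO$ is defined by
$c$ equations and, being a finite extension of $\OO$, has dimension
two. This proves Corollary~\ref{cover}.

Let $I\ne\emptyset$. Since $s_I$ is not a zero divisor in $\CC$, the
Koszul complex of the elements (\ref{eqs}) over $\RR/(s_I)$ resolves
$\CC/(s_I)$. The last of these elements, if present, is congruent to
$p$ modulo $s_I$. We may therefore omit it and replace $A$ by $k$. So
$\sum_\lambda\ell((\CC/s_I\CC)_\lambda)u^\lambda$ is the generating
series of the monomials not divisible by $s_I$, multiplied by
$1-u^{\deg F}$ for each remaining equation $F$. In the alternating
sum over $I$, a monomial is counted once if it contains no
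$s_\sigma$, and cancels otherwise. The monomials in $y,z$ have the
generating series
$(1-u_0)^{-\eps-1}\prod_{\sigma\ne0}(1-u_\sigma)^{-1}$, and
Corollary~\ref{series} follows.
\end{proof}

From now on $k$ is algebraically closed. Then fewer variables
suffice, and rationality can be replaced by a weaker condition.
Assume only that $\Gamma$ is a tree and that all $E_\sigma$ are
projective lines. Let $C_w$, $w\in W$, be disjoint regular curves on
$X$, each meeting $\D$ transversally at a single smooth point. They
are the arrows of a tree $\w\Gamma$. We require that every
$\sigma\in\Gamma$ has valency $\delta_\sigma\ge2$ in $\w\Gamma$, and
that there is at least one \emph{node}, i.e.\ a vertex with
$\delta_\sigma\ge3$. For a neighbour $v$ of $\sigma\in\Gamma$, let
the \emph{branch} $T_{\sigma v}$ be the component of
$\w\Gamma\setminus\{\sigma\}$ containing $v$.

We say that the \emph{end curve condition} holds if every divisor
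which is supported on $\D\cup\bigcup C_w$ and has degree zero on all
$E_\sigma$ is principal. For a rational singularity it holds with any
choice of the curves $C_w$. We shall use the following property of
the tree.

\smallskip
\noindent $(*)$ \emph{For every neighbour $v$ of $\sigma$, some
Laurent monomial in the variables of $T_{\sigma v}$ has degree
$e_\sigma$.}
\smallskip

\noindent
For an arrow take $x_v$. Otherwise $\deg x_v-e_\sigma$ is a
combination of the $e_\tau$ with $\tau\in T_{\sigma v}$. Each such
$\tau$ has a smaller branch pointing away from $\sigma$, so $(*)$
follows by induction.

By $(*)$ and the end curve condition, the degrees identify with
$\Z^\Gamma$ the subgroup of $\Pic X$ generated by the $E_\sigma$ and
the $C_w$. We define $\CC$, $H$, $\w S$ and $P(u)$ as before, using
this subgroup in place of $\Pic X$. The variables $x_v$ of the ring
$\RR$ are now the $s_\sigma$ and sections $z_w$ with divisors $C_w$.

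\begin{theorem}\label{end}
Let the end curve condition hold. For every node $\sigma$ and every
neighbour $v$ of it there is a monomial $M_{\sigma v}$ of degree
$e_\sigma$ in the variables of $T_{\sigma v}$. The ring $\CC$ is the
quotient of $\RR$ by a regular sequence of homogeneous elements
\begin{equation}\label{splice}
\begin{array}{ll}
\sum_v a^\sigma_{iv}M_{\sigma v}-s_\sigma G_{\sigma i}
& \mbox{for each node $\sigma$ and }1\le i\le\delta_\sigma-2,\\[1mm]
p-G_* & \mbox{if $A$ is not a field}.
\end{array}
\end{equation}
Here all maximal minors of each matrix $(a^\sigma_{iv})$ are units of
$A$, $G_{\sigma i}\in\RR$, and $G_*$ is a series of degree zero
without constant term. The cover $\w S$ is the complete intersection
defined in $\Spec A[[z_w:w\in W]]$ by these elements with all
$s_\sigma=1$, and the formula (\ref{product}) holds.
\end{theorem}

By (\ref{exp}), after setting all $s_\tau=1$ the terms of
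$s_\sigma G_{\sigma i}$ have the same character as the
$M_{\sigma v}$ and a higher weight with respect to $\sigma$. So for
$A=\C$ these are the splice type equations of \cite{NW1, Ok}.

\begin{lemma}\label{order}
Let $v$ be a neighbour of $\sigma\in\Gamma$, and let $Q\in E_\sigma$
be the point corresponding to this edge. Let $B$ be the union of $Q$
and the components $E_\tau$ with $\tau\in T_{\sigma v}$. Let $f$ be a
section of $\LL^\lambda$ on a neighbourhood of $B$ whose restriction
to $E_\sigma$ has finite order $n$ at $Q$. Then some monomial in the
variables of $T_{\sigma v}$ has exponent $n$ of $x_v$ and degree
$\lambda_\tau$ on every $E_\tau\subset B$.
\end{lemma}

\begin{proof}
For an arrow take $x_v^n$. For $v\in\Gamma$ we use induction on the
size of the branch and, for a fixed branch, on $n$. If $f$ vanishes
on $E_v$, apply the lemma to $f/s_v$ and multiply the resulting
monomial by $s_v$.

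Otherwise let $v_1,\ldots,v_r$ ($r\ge1$) be the other neighbours of
$v$, and let $b_i$ be the order of $f|_{E_v}$ at the corresponding
point $Q_i$. The lemma for the branch $T_{vv_i}$ gives a monomial
$m_i$ with exponent $b_i$ of $x_{v_i}$. Put $m=\prod m_i$ and
$a=\lambda_v-\sum b_i\ge0$. If $a=0$, then $f(Q)\ne0$, so $n=0$ and
$m$ is the required monomial.

Let $a>0$. The monomial $s_\sigma^am$ has the same degrees as $f$ on
the components of $B$. Apply $(*)$ to the vertices of $\Gamma$
outside $T_{\sigma v}$ and to branches pointing away from $v$. This
gives a Laurent monomial, invertible near $B$, whose product $g$ with
$s_\sigma^am$ has degree $\lambda$. The section $g$ vanishes on
$E_\sigma$, and $g|_{E_v}$ has order $b_1$ at $Q_1$. Subtracting a
suitable constant multiple of $g$ from $f$ leaves $f|_{E_\sigma}$
unchanged and increases $b_1$. Since $b_1\le\lambda_v$ unless $f$
vanishes on $E_v$, finitely many such steps lead to one of the two
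cases already treated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{end}]
Let $v,v',v''$ be distinct neighbours of a node $\sigma$, and let $Q$
and $B$ be as in Lemma~\ref{order}. By $(*)$ there are Laurent
monomials of degree $e_\sigma$ in the variables of $T_{\sigma v'}$
and in those of $T_{\sigma v''}$. Their ratio $\varphi$ is a rational
function on $X$ which is regular near $B$. On $E_\sigma$ it has one
simple zero and one simple pole, so it is a coordinate. Hence
$\varphi-\varphi(Q)$ has order one on $E_\sigma$ at $Q$.
Lemma~\ref{order} with $\lambda=0$ and $n=1$ gives the monomial
$M_{\sigma v}$.

The $\delta_\sigma$ monomials $M_{\sigma v}$ restrict to sections of
$\OO_{E_\sigma}(1)$ with pairwise distinct zeros, so any two of them
form a basis. The linear relations between these restrictions are
therefore spanned by the rows of a matrix $(a^\sigma_{iv})$ as in the
statement.

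Take a node as the root $0$. Let $f\in\CC_\lambda$ not vanish
identically on $E_0$. Apply Lemma~\ref{order} to $f$ and to each
branch at $0$, and let $m$ be the product of the resulting monomials.
Then $f/m$ has degree $je_0$ for some $j$, and its restriction to
$E_0$ is regular. This restriction is therefore a form in two of the
$M_{0v}$. Thus $\RR\to\CC/(s_0)$ is onto. By Lemma~\ref{lift} so is
$\RR\to\CC$, and we obtain relations of the form (\ref{splice}).
Their number is $|W|-2+\dim A=N-|\Gamma|-2+\dim A$.

We show that \emph{any} system of relations of this form generates
the kernel. A monomial which has degree zero on $E_\tau$ and contains
the variable of a neighbour of $\tau$ also contains $s_\tau$. Hence,
for a node $\sigma\ne0$, the monomial $M_{\sigma\rho(\sigma)}$ and
all terms of $s_\sigma G_{\sigma i}$ are divisible by $s_0$. So is
$G_*$. By the condition on the minors, modulo $s_0$ (and $p$, if $A$
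is not a field) the relations at $\sigma$ are equivalent to binomials
$M_{\sigma v}-c_vM_{\sigma\sigma^+}$ with $c_v\ne0$. Here $\sigma^+$
is any chosen child of $\sigma$, and $v$ runs over the others. The
relations at $0$ express all $M_{0v}$ linearly through two of them,
say $M'$ and $M''$. By Lemma~\ref{glue}, modulo $s_0$ and the
relations every element of $\RR_\lambda$ has the form
$m_\lambda\psi(M',M'')$ with a binary form $\psi$ over $k$. It
vanishes on $E_0$ only if $\psi=0$. So Lemma~\ref{lift} applies. The
statements on $\w S$ and $P(u)$ follow exactly as
Corollaries~\ref{cover} and~\ref{series} did.
\end{proof}

Conversely, the equations (\ref{splice}) are subject to no further
conditions, whatever the characteristic.

\begin{theorem}\label{converse}
Let $\w\Gamma$ be a negative definite weighted tree with arrows,
satisfying the above conditions on valencies, for which monomials
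$M_{\sigma v}$ exist. Let $A$ be an algebraically closed field $k$ or
a Cohen ring with residue field $k$. Then the quotient of $\RR$ by an
arbitrary system of the form (\ref{splice}) is the ring $\CC$ of a
resolution of a normal surface singularity which has the graph
$\w\Gamma$ and satisfies the end curve condition.
\end{theorem}

\begin{proof}
Let $R$ be this quotient. By Dickson's lemma, its part $R_0$ of
degree zero is a complete Noetherian local ring, and $R$ is generated
over $R_0$ by the variables. For an edge $\gamma$ of $\w\Gamma$, let
$x^\gamma$ be the product of the variables of all vertices not on
$\gamma$. By $(*)$ the ring $R[1/x^\gamma]$ has units of every
degree. Glue the schemes $\Spec R[1/x^\gamma]_0$ along the open
subsets $\Spec R[1/x^\gamma x^{\gamma'}]_0$. We get a scheme $X'$ of
finite type over $R_0$, with line bundles $\LL^\lambda$ and sections
$x_v$. Two of these sections can have a common zero only if their
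vertices are adjacent.

We compute the subscheme $E_\sigma=\{s_\sigma=0\}$ for
$\sigma\in\Gamma$. Take $\sigma$ as the root and choose a child
$\tau^+$ of every $\tau\in\Gamma$. The degrees of the variables
$x_{\tau^+}$ form a unitriangular basis of $\Z^\Gamma$. On $E_\sigma$
the variables at distance at least two from $\sigma$ are invertible,
so we may set $x_{\tau^+}=1$ for $\tau\ne\sigma$. There remains the
grading by the degree on $E_\sigma$, for which the variables adjacent
to $\sigma$ are homogeneous coordinates. As in the previous proof,
modulo $s_\sigma$ the last equation becomes $p=0$, and the equations
at a node $\tau\ne\sigma$ become $M_{\tau v}=c_vM_{\tau\tau^+}$. The
exponent of $x_v$ in $M_{\tau v}$ is one. So, going from the ends
towards $\sigma$, these equations say exactly that the variables at
distance at least two equal certain non-zero constants. The equations
at $\sigma$ then define a line in $\PP_k^{\delta_\sigma-1}$ which
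meets the coordinate hyperplanes at distinct points. Thus
$E_\sigma\cong\PP^1_k$, and the variable of each neighbour has one
simple zero on it. The bundle $\LL^\lambda$ has degree
$\lambda_\sigma$ on $E_\sigma$, as one checks on the chosen basis.

Consider a closed point of $E_\sigma$. Its local ring on
$\Spec\RR[1/x^\gamma]_0$ has dimension $|W|+\dim A$, because
$s_\sigma$ is not a zero divisor there and the quotient by it is a
local ring of $(|W|-1)$-dimensional affine space over $A$. There are
$|W|-2+\dim A$ equations, so $X'$ has dimension at least two at this
point. The maximal ideal is generated by $s_\sigma$ and a parameter
on $E_\sigma$. Hence $X'$ is regular of dimension two along
$\D=\bigcup E_\sigma$, and the divisors $\{x_v=0\}$ have normal
crossings there, with the weighted graph $\w\Gamma$.

Every non-constant monomial of degree zero vanishes on $\D$. For each
$w$ one of them involves only $z_w$ and the $s_\sigma$, and two
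sections $z_w$ have no common zeros. So $\D$ is the support of the
closed fibre of $X'\to\Spec R_0$. It is a projective curve, on which
$\bigotimes\LL_\sigma$ is ample. By Grothendieck's algebraization
theorems \cite[5.1.4, 5.4.5]{EGA}, the completion of $X'$ along $\D$,
with its line bundles and sections, comes from a projective
$R_0$-scheme $X$. This scheme is regular, connected and of dimension
two. Thus $\OO=H^0(\OO_X)$ is a complete normal local domain with
residue field $k$. It is not a field, since $X\ne\D$. It is not a
discrete valuation ring, since by negative definiteness no non-zero
divisor supported on $\D$ is principal. So $\dim\OO=2$ and
$X\to\Spec\OO$ is a resolution.

Laurent monomials of degree zero are rational functions on $X$, so
the curves $C_w=\{z_w=0\}$ satisfy the end curve condition. The given
equations hold in $\CC$. By the proof of Theorem~\ref{end} they
generate all relations, i.e.\ $\CC=R$.
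\end{proof}

Rationality depends only on the graph, by Artin's criterion (see
\cite[\S27]{Li}). Theorems~\ref{end} and~\ref{converse} therefore
give a complete description.

\begin{corollary}
Let $\Gamma$ be the graph of a rational singularity, with arrows
attached as above. The complete normal surface singularities with
algebraically closed residue field $k$ and graph $\Gamma$, of equal
or mixed characteristic, are exactly the quotients by $G$ of the
complete intersections defined by the systems (\ref{splice}) with all
$s_\sigma=1$.
\end{corollary}

For example, take the graph $D_4$ with an arrow at each of its ends
$1,2,3$, and the equation $s_1z_1^2+s_2z_2^2+s_3z_3^2=0$. By
Theorem~\ref{converse} it defines the Cox ring of a rational double
point in every characteristic. In characteristic two the universal
abelian cover of this point is the double plane $(z_1+z_2+z_3)^2=0$.

\begin{thebibliography}{99}

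\bibitem{Br} G.~Braun. Geometry of splice-quotient singularities.
arXiv:0812.4403.

\bibitem{CDG} A.~Campillo, F.~Delgado, S.M.~Gusein-Zade. Universal
abelian covers of rational surface singularities and multi-index
filtrations. Funct. Anal. Appl. 42 (2008), 83--88.

\bibitem{real1} A.~Campillo, F.~Delgado, S.M.~Gusein-Zade. On real
analogues of the Poincar\'e series. arXiv:2306.10148.

\bibitem{real2} A.~Campillo, F.~Delgado, S.M.~Gusein-Zade. Real
Poincar\'e series of a plane divisorial valuation. arXiv:2407.13455.

\bibitem{De} C.~Delorme. Sous-mono\"\i des d'intersection compl\`ete
de $\mathbb N$. Ann. Sci. \'Ecole Norm. Sup. (4) 9 (1976), 145--154.

\bibitem{DB} M.~Donten-Bury. Cox rings of minimal resolutions of
surface quotient singularities. arXiv:1301.2633.

\bibitem{FGL} L.~Facchini, V.~Gonz\'alez-Alonso, M.~Laso\'n. Cox
rings of du Val singularities. Matematiche (Catania) 66 (2011),
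115--136.

\bibitem{EGA} A.~Grothendieck. \'El\'ements de g\'eom\'etrie
alg\'ebrique III, premi\`ere partie. Publ. Math. IH\'ES 11 (1961).

\bibitem{Li} J.~Lipman. Rational singularities, with applications to
algebraic surfaces and unique factorization. Publ. Math. IH\'ES 36
(1969), 195--279.

\bibitem{Mo} J.J.~Moyano-Fern\'andez. Generalised Poincar\'e series
and embedded resolution of curves. arXiv:1107.1168.

\bibitem{Ne} A.~N\'emethi. The cohomology of line bundles of
splice-quotient singularities. Adv. Math. 229 (2012), 2503--2524.

\bibitem{NW1} W.D.~Neumann, J.~Wahl. Complete intersection
singularities of splice type as universal abelian covers. Geom.
Topol. 9 (2005), 699--755.

\bibitem{NW2} W.D.~Neumann, J.~Wahl. The End Curve Theorem for normal
complex surface singularities. J. Eur. Math. Soc. 12 (2010),
471--503.

\bibitem{Ok} T.~Okuma. Universal abelian covers of certain surface
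singularities. Math. Ann. 334 (2006), 753--773.

\bibitem{Ok2} T.~Okuma. Another proof of the end curve theorem for
normal surface singularities. J. Math. Soc. Japan 62 (2010), 1--11.

\end{thebibliography}

\end{document}
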